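\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\C}{\mathscr C}
\newcommand{\W}{\mathscr W}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\N}{\mathbb N}
\newcommand{\rH}{\widetilde H}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Mod}{\text{-}\mathrm{Mod}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pd}{pd}

\title[The selfinjective dimension of category algebras]{The selfinjective dimension of triangular matrix rings and category algebras}
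\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the category algebra of a finite EI category over a field is $d$-Gorenstein if and only if the category is projective and the complex of factorizations of each non-isomorphism has no reduced homology in degree $d-1$. The case $d=1$ is a theorem of Wang. More generally, we compute the left and right selfinjective dimensions over an arbitrary coefficient ring. Over a field, the criterion extends to infinite EI categories with finite automorphism groups, under a chain condition no part of which can be omitted.
\end{abstract}

\maketitle

\section{Introduction}

Let $d\geq 0$. A two-sided noetherian ring $R$ is \emph{$d$-Gorenstein} if the injective dimensions $\id {}_RR$ and $\id R_R$ are at most $d$. It is \emph{Gorenstein} if this holds for some $d$. In this paper we decide, for every $d$, when the category algebra of a finite EI category is $d$-Gorenstein.

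We begin with an upper triangular matrix ring $\Gamma=(M_{ij})_{1\leq i\leq j\leq n}$ with diagonal entries $R_i=M_{ii}$. For $i<j$, the reduced bar complex $B(i,j)$ has terms
\begin{equation}\label{bar}
B_m(i,j)=\bigoplus_{i=t_0<t_1<\dots<t_m=j} M_{t_0t_1}\otimes_{R_{t_1}}\cdots\otimes_{R_{t_{m-1}}}M_{t_{m-1}t_m},
\end{equation}
and its differential multiplies adjacent factors. For quasi-Frobenius $R_i$, Wang \cite[Proposition 1.1]{W}, building on Chen \cite{Ch}, determined when $\Gamma$ is Gorenstein and when it is $1$-Gorenstein. The following result treats all $d$.

\begin{prop}\label{A}
Suppose that every $R_i$ is quasi-Frobenius. Then $\Gamma$ is $d$-Gorenstein if and only if, for all $i<j$, the bimodule $M_{ij}$ is finitely generated projective on each side and $H_{d+1}(B(i,j))=0$.
\end{prop}

A small category $\C$ is \emph{EI} if its endomorphisms are invertible. A morphism $\alpha\colon x\to y$ has a \emph{left stabilizer} $\{g\in\Aut(y)\mid g\alpha=\alpha\}$ and a \emph{right stabilizer} $\{h\in\Aut(x)\mid \alpha h=\alpha\}$. We call $\C$ \emph{projective over} a ring $R$ if the orders of all these groups are invertible in $R$. For finite $\C$ and a field $k$, this agrees with the terminology of \cite[Corollary 4.4]{W}.

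Let $\C$ be finite. Li \cite[Theorem 5.3]{Li} characterized when $k\C$ is hereditary. Wang \cite[Proposition 5.1, Theorem 5.3]{W} proved that $k\C$ is Gorenstein exactly when $\C$ is projective over $k$, and $1$-Gorenstein exactly when $\C$ is moreover free. In the Gorenstein case, L\"uck's bound on the finitistic dimension (see \cite{Di}) bounds $\id k\C$ by the maximal length of a chain of non-isomorphisms.

To find the exact value, we use the \emph{factorization complex} $\Delta(\alpha)$ of a non-isomorphism $\alpha$. Its $n$-simplices are the factorizations of $\alpha$ into $n+2$ non-isomorphisms, up to isomorphisms of the intermediate objects; see Definition \ref{Delta}. By convention, $\rH_{-1}(\emptyset;k)=k$. Let $p$ be a prime or $0$, and write $\F_0=\Q$. Set $\delta_p(\C)=\infty$ if $\C$ is not projective over $\F_p$, and otherwise set
\[
\delta_p(\C)=\max\bigl(\{0\}\cup\{n+2\mid \rH_n(\Delta(\alpha);\F_p)\neq 0\text{ for some }\alpha\}\bigr).
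\]

\begin{thm}\label{B}
Let $\C$ be a finite EI category and $k$ a field of characteristic $p\geq0$. Then $k\C$ is $d$-Gorenstein if and only if $\C$ is projective over $k$ and $\rH_{d-1}(\Delta(\alpha);k)=0$ for every non-isomorphism $\alpha$. In all cases,
\[\id {}_{k\C}k\C=\id k\C_{k\C}=\delta_p(\C).\]
\end{thm}

For $d=1$ the condition says that each $\Delta(\alpha)$ is empty or connected. This is equivalent to freeness (Proposition \ref{free}), so we recover Wang's theorem.

The field may be replaced by any nonzero ring $R$, which need not be commutative or noetherian. Put
\[
\iota_p(R)=\sup\{n\mid \Ext^n_R(V,R)\neq0\text{ for some left $R$-module $V$ with }pV=0\},
\]
so that $\iota_0(R)=\id{}_RR$.

\begin{thm}\label{Cthm}
For every finite EI category $\C$ and every nonzero ring $R$,
\[
\id {}_{R\C}R\C=\sup_p\,\bigl(\iota_p(R)+\delta_p(\C)\bigr),
\]
where $p$ runs over $0$ and the primes that are not invertible in $R$. The same formula with $R^{\op}$ in place of $R$ gives $\id R\C_{R\C}$.
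\end{thm}

For example, $\id \Z\C=1+\sup_p\delta_p(\C)$. The two sides have to be treated separately, since they can differ already for a two-sided noetherian ring $R$; see \cite{Sh}.

We also allow $\C$ to be infinite. The category $k\C\Mod$ of functors from $\C$ to vector spaces is called \emph{$d$-Gorenstein} if its projective objects have injective dimension at most $d$ and its injective objects have projective dimension at most $d$; compare \cite[Section 2]{DSS}. The isomorphism classes of objects of $\C$ form a poset, on which we impose the following condition.
\begin{equation}\tag{C}\label{chain}
\text{Every infinite chain is isomorphic to $\N$ or to $\N^{\op}$.}
\end{equation}
Equivalently, there is no chain of type $\omega+1$, $(\omega+1)^{\op}$ or $\Z$.

\begin{thm}\label{D}
Let $k$ be a field, and let $\C$ be an EI category with finite automorphism groups which satisfies \eqref{chain}. Then $k\C\Mod$ is $d$-Gorenstein if and only if $\C$ is projective over $k$ and $\rH_{d-1}(\Delta(\alpha);k)=0$ for every non-isomorphism $\alpha$.
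\end{thm}

The statement becomes false if any one of the three types of chains is admitted, or if infinite automorphism groups are admitted (Example \ref{sharp}). We give no criterion in those cases. The hereditary problem for infinite EI categories, including infinite groups, is treated by Lackmann and Li \cite{LL}.

The use of factorizations in homological computations is not new. If $\C$ is a poset, then $\Delta(\alpha)$ is the order complex of an open interval, and Theorem \ref{B} is the known formula for the global dimension of an incidence algebra \cite{Ci,IZ}. The influence of the coefficients in that case goes back to \cite{Mi,Sp}. Favero and Layeghi \cite{FL} describe extensions between simple representations of categories by a nerve construction of the same kind, in order to study Koszulity. Using the diagonal of $k\C$ in place of its semisimple quotient is an idea from Li's generalized Koszul theory \cite{Li2}. What we add is that these complexes determine the selfinjective dimension, also when the global dimension is infinite, over arbitrary rings and for infinite categories.

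Section 2 contains lemmas on modules over triangular matrix rings indexed by a poset. Section 3 proves Proposition \ref{A} in that generality. Section 4 identifies the bar complex of a category algebra. Section 5 proves the three theorems, studies the dependence on the characteristic, and gives examples.

\section{Modules over triangular matrix rings}

Let $T$ be a poset, possibly infinite. A \emph{triangular matrix ring over $T$} is a ring $\Gamma=\bigoplus_{i\leq j}M_{ij}$ with orthogonal idempotents $e_i$, $i\in T$, such that $M_{ij}=e_i\Gamma e_j$. It need not have a unit. We write
\[R_i=M_{ii},\qquad D=\bigoplus_iR_i,\qquad J=\bigoplus_{i<j}M_{ij},\]
and view $D$-modules as $\Gamma$-modules through $\Gamma/J=D$. Modules are left modules $X$ with $X=\bigoplus_tX_t$, where $X_t=e_tX$. All limits and colimits are computed componentwise. The components with $s<t$ form a submodule $X_{<t}$, and those with $s>t$ form a quotient module $X_{>t}$.

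For an $R_t$-module $V$, let $S_t(V)$ be the $\Gamma$-module with $V$ at $t$ and zero elsewhere. The exact functor $X\mapsto X_t$ has the left and right adjoints
\[
P_t(V)=\bigoplus_{s\leq t}M_{st}\otimes_{R_t}V,\qquad I_t(V)=\bigoplus_{s\geq t}\Hom_{R_t}(M_{ts},V).
\]
So $P_t$ preserves projectives and $I_t$ preserves injectives. Every $X$ is a quotient of $\bigoplus_tP_t(F_t)$, where $F_t\to X_t$ is onto with $F_t$ free. Likewise $X$ embeds in $\prod_tI_t(E_t)$, where $E_t$ is the injective hull of $X_t$.

\begin{lem}\label{corner}
Let $X$ be a $\Gamma$-module and $t\in T$.
\begin{enumerate}
\item If $X_{<t}=0$, then $\id_{R_t}X_t\leq \id_\Gamma X$.
\item If $X_{>t}=0$, then $\pd_{R_t}X_t\leq\pd_\Gamma X$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The module $X$ embeds in $Y^0=\prod_{u\not<t}I_u(E_u)$, which has $Y^0_{<t}=0$ and $Y^0_t=E_t$. Repeating this with the cokernel, we get an injective resolution $Y^\bullet$ of $X$ in which each $Y^n_t$ is injective over $R_t$. If $\id X\leq n$, the $n$-th cosyzygy is a direct summand of $Y^n$. Taking $t$-components gives $\id X_t\leq n$. The proof of (2) is dual.
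\end{proof}

The next lemma is a form of Eklof's lemma and its dual; compare \cite[Chapter 6]{GT}.

\begin{lem}\label{eklof}
Let $X$ be a $\Gamma$-module and $U=\{t\mid X_t\neq0\}$.
\begin{enumerate}
\item If $U$ has the ascending chain condition and $\id S_t(X_t)\leq d$ for all $t$, then $\id X\leq d$.
\item If $U$ has the descending chain condition and $\pd S_t(X_t)\leq d$ for all $t$, then $\pd X\leq d$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Enumerate $U=\{t_\mu\mid\mu<\lambda\}$ by ordinals so that $t_\mu>t_\nu$ implies $\mu<\nu$. The components $X_{t_\nu}$ with $\nu<\mu$ form a quotient $X^\mu$ of $X$. The kernel of $X^{\mu+1}\to X^\mu$ is $S_{t_\mu}(X_{t_\mu})$, and $X^\mu=\varprojlim_{\nu<\mu}X^\nu$ for a limit ordinal $\mu$.

Let $(Q,\partial)$ be a projective resolution of any module, and let $f\colon Q_{d+1}\to X$ be a cocycle with images $f^\mu\colon Q_{d+1}\to X^\mu$. We construct compatible maps $g^\mu\colon Q_d\to X^\mu$ with $g^\mu\partial=f^\mu$. At a limit ordinal, take the limit. Given $g^\mu$, lift it to $h\colon Q_d\to X^{\mu+1}$. Then $f^{\mu+1}-h\partial$ is a cocycle with values in $S_{t_\mu}(X_{t_\mu})$. It is therefore a coboundary $h'\partial$, and we put $g^{\mu+1}=h+h'$. In the end $f=g^\lambda\partial$. The proof of (2) is dual.
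\end{proof}

Let $B$ be the complex of $D$-bimodules with $B_0=D$, $B_n=J^{\otimes_Dn}$ and
\[
\partial(m_1\otimes\dots\otimes m_n)=\sum_{s=1}^{n-1}(-1)^s\,m_1\otimes\dots\otimes m_sm_{s+1}\otimes\dots\otimes m_n .
\]
It is the direct sum of the complexes $B(i,j)=e_iBe_j$ for $i\leq j$. For $i<j$ these are given by \eqref{bar}, and $B(i,i)$ is $R_i$ in degree $0$.

Every module $X$ has the normalized bar resolution relative to $D$,
\begin{equation}\label{res}
\cdots\to\Gamma\otimes_DB_2\otimes_DX\to\Gamma\otimes_DB_1\otimes_DX\to\Gamma\otimes_DX\to X\to0 .
\end{equation}
Assume that all $M_{ij}$ and all $X_t$ are projective as left modules. Then \eqref{res} is a projective resolution. So $\Ext^*_\Gamma(X,Y)$ is the cohomology of the complex
\[
C^n=\Hom_D(B_n\otimes_DX,Y)=\prod_{i\leq j}\Hom_{R_i}(B_n(i,j)\otimes_{R_j}X_j,Y_i),
\]
whose differential $b\colon C^{n-1}\to C^n$ is given by
\begin{align*}
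(bf)(m_1\otimes\dots\otimes m_n\otimes x)={}&f(\partial(m_1\otimes\dots\otimes m_n)\otimes x)+m_1f(m_2\otimes\dots\otimes m_n\otimes x)\\
&+(-1)^nf(m_1\otimes\dots\otimes m_{n-1}\otimes m_nx).
\end{align*}
Write $f_{ij}$ for the components of $f$. Then $(bf)_{ij}$ is the sum of $\partial^*f_{ij}$ and of terms that involve only those $f_{i'j'}$ with $[i',j']\subsetneq[i,j]$.

We recall some facts on a quasi-Frobenius ring. Its projective, injective and flat modules coincide, and they include all modules of finite projective or injective dimension. The regular module is an injective cogenerator.

\begin{lem}\label{ext}
Assume that each $R_i$ is quasi-Frobenius and each $M_{ij}$ is a projective left $R_i$-module. Let $n\geq1$.
\begin{enumerate}
\item For $i<j$ we have $\Ext^n_\Gamma(S_j(R_j),S_i(R_i))\cong\Hom_{R_i}(H_n(B(i,j)),R_i)$.
\item If $T$ satisfies \eqref{chain} and $H_n(B)=0$, then $\Ext^n_\Gamma(X,Y)=0$ for all modules $X$ and $Y$ whose components are projective.
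\end{enumerate}
\end{lem}

\begin{proof}
(1) Here $J$ annihilates both modules, so $C=\Hom_{R_i}(B(i,j),R_i)$. Now use that $R_i$ is selfinjective.

(2) The functor $\Hom_{R_i}(-\otimes_{R_j}X_j,Y_i)$ is exact. Hence every $\partial^*$-cocycle of degree $n$ in the $(i,j)$-component is a $\partial^*$-coboundary. The closed intervals of $T$ are well founded under inclusion, since an infinite decreasing sequence would produce a chain of type $\omega+1$ or $(\omega+1)^{\op}$.

Let $f\in C^n$ with $bf=0$. We define $g\in C^{n-1}$ with $bg=f$ by recursion on intervals. Suppose that the components of $g$ are defined, and satisfy $(bg)_{i'j'}=f_{i'j'}$, for all proper subintervals $[i',j']$ of $[i,j]$. Let $g'$ be the cochain with these components and with zero elsewhere. The cocycle $f-bg'$ vanishes on all proper subintervals of $[i,j]$, so its $(i,j)$-component is killed by $\partial^*$. Choose $g_{ij}$ with $\partial^*g_{ij}=(f-bg')_{ij}$. Then $(bg)_{ij}=f_{ij}$.
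\end{proof}

\section{$d$-Gorenstein triangular matrix rings}

As in the introduction, we say that $\Gamma\Mod$ is \emph{$d$-Gorenstein} if $\id P\leq d$ for all projective $P$ and $\pd I\leq d$ for all injective $I$. Dimension shifting then shows that
\begin{equation}\label{W}
\pd X<\infty\iff\id X\leq d\iff\id X<\infty\iff\pd X\leq d .
\end{equation}
For a two-sided noetherian ring with a unit, this notion is the usual one. One direction is Iwanaga's theorem \cite{Iw}. The other holds because $\id\Gamma_\Gamma$ is the flat dimension of the injective left module $\Hom_\Z(\Gamma,\Q/\Z)$.

\begin{thm}\label{tri}
Let $\Gamma$ be a triangular matrix ring over a poset $T$ satisfying \eqref{chain}, with all $R_i$ quasi-Frobenius. The following are equivalent.
\begin{enumerate}
\item $\Gamma\Mod$ is $d$-Gorenstein.
\item All $M_{ij}$ are projective on each side, and $H_n(B)=0$ for all $n>d$.
\item All $M_{ij}$ are projective on each side, and $H_{d+1}(B)=0$.
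\end{enumerate}
\end{thm}

\begin{proof}
``(1)$\Rightarrow$(2)'' Let $\W$ be the class of modules satisfying \eqref{W}. It is closed under direct sums and summands. If two terms of a short exact sequence lie in $\W$, so does the third. We claim that for every $t\in T$:
\begin{equation}\label{claim}
S_t(R_t)\in\W,\quad\text{and}\quad X_t\text{ is projective for all }X\in\W.
\end{equation}
Note that \eqref{claim} implies $S_t(X_t)\in\W$ for all $X\in\W$. Since $T$ contains no copy of $\Z$, for each $t$ either $\{s\mid s\leq t\}$ has the descending chain condition, or $\{s\mid s\geq t\}$ has the ascending chain condition.

In the first case we may assume, by induction, that \eqref{claim} holds for all $s<t$. Let $X\in\W$. Lemma \ref{eklof}(2) gives $X_{<t}\in\W$, whence $X/X_{<t}\in\W$. By Lemma \ref{corner}(1), $X_t$ has finite injective dimension, so it is projective. For $X=P_t(R_t)$ we have $X/X_{<t}=S_t(R_t)$, which thus lies in $\W$.

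In the second case we may assume \eqref{claim} for all $s>t$. Let $X\in\W$. Lemma \ref{eklof}(1) gives $X_{>t}\in\W$, so the kernel of $X\to X_{>t}$ lies in $\W$. By Lemma \ref{corner}(2), $X_t$ is projective. For the injective module $X=I_t(R_t)$ this kernel is $S_t(R_t)$. The claim is proved.

Applying the claim to $P_j(R_j)$, we see that $M_{ij}$ is a projective left $R_i$-module. Applying it to $I_i(R_i)$, we see that $\Hom_{R_i}(M_{ij},R_i)$ is an injective $R_j$-module. This means that $\Hom_{R_i}(M_{ij}\otimes_{R_j}-,R_i)$ is exact. As $R_i$ is an injective cogenerator, $M_{ij}$ is flat, hence projective, as a right $R_j$-module. Finally $\pd S_j(R_j)\leq d$, so Lemma \ref{ext}(1) gives $H_n(B(i,j))=0$ for $n>d$.

``(2)$\Rightarrow$(3)'' This is clear.

``(3)$\Rightarrow$(1)'' Let $\mathscr P$ be the class of modules all of whose components are projective. It contains the projective modules, since the $M_{ij}$ are left projective. It contains the injective modules, since the $M_{ij}$ are right flat, so that $\Hom_{R_i}(M_{ij},E)$ is injective for injective $E$. Thus $\mathscr P$ is closed under syzygies and cosyzygies. For $X\in\mathscr P$, Lemma \ref{ext}(2) gives
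\[
\Ext^1_\Gamma(\Omega^dX,\Omega^{d+1}X)\cong\Ext^{d+1}_\Gamma(X,\Omega^{d+1}X)=0 .
\]
So $\Omega^dX$ is projective and $\pd X\leq d$. Dually, $\Ext^{d+1}_\Gamma(\Omega^{-d-1}X,X)=0$ gives $\id X\leq d$. This applies in particular to all injective and all projective modules.
\end{proof}

\begin{proof}[Proof of Proposition \ref{A}]
The ring $\Gamma$ is two-sided noetherian precisely when all $M_{ij}$ are finitely generated on each side. Apply Theorem \ref{tri} with $T=\{1,\dots,n\}$.
\end{proof}

\section{Factorization complexes}

Let $\C$ be a nonempty EI category. Passing to a skeleton affects neither the invariants nor the homological dimensions considered here, so we assume that $\C$ is skeletal. Write $G_x=\Aut(x)$, and put $y\leq x$ if there is a morphism $x\to y$. For a ring $R$, the category algebra $R\C$ is a triangular matrix ring over this poset, with $M_{yx}=R\Hom_\C(x,y)$ and $R_x=RG_x$. Its modules are the functors from $\C$ to $R$-modules.

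\begin{defi}\label{Delta}
Let $\alpha$ be a non-isomorphism and $n\geq-1$. Consider the sequences $(\alpha_0,\dots,\alpha_{n+1})$ of non-isomorphisms with $\alpha=\alpha_0\circ\dots\circ\alpha_{n+1}$. Let $\Delta_n(\alpha)$ be the set of their classes under the equivalence relation generated by
\[
(\dots,\alpha_sg,\alpha_{s+1},\dots)\sim(\dots,\alpha_s,g\alpha_{s+1},\dots),\qquad g\text{ an automorphism}.
\]
For $0\leq s\leq n$, the $s$-th face of a class is obtained by composing $\alpha_s$ with $\alpha_{s+1}$. The sets $\Delta_n(\alpha)$ with $n\geq0$ form a semi-simplicial set $\Delta(\alpha)$, the \emph{factorization complex} of $\alpha$.
\end{defi}

The faces are well defined, because a composite of non-isomorphisms in an EI category is a non-isomorphism. The one-element set $\Delta_{-1}(\alpha)$ provides the augmentation. We write $\widetilde C(\Delta(\alpha);R)$ for the augmented chain complex.

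\begin{lem}\label{chains}
For $y<x$, the bar complex of $R\C$ satisfies
\[
B_n(y,x)\cong\bigoplus_{\alpha\colon x\to y}\widetilde C_{n-2}(\Delta(\alpha);R).
\]
This is an isomorphism of complexes of $R$-bimodules, up to the sign of the differential.
\end{lem}

\begin{proof}
For a right $G$-set $U$ and a left $G$-set $U'$ we have $RU\otimes_{RG}RU'\cong R(U\times_GU')$. Hence $B_n(y,x)$ has a basis consisting of the classes of sequences of $n$ composable non-isomorphisms from $x$ to $y$. The differential preserves the composite of a sequence, and it is the negative of the alternating sum of the faces.
\end{proof}

\begin{lem}\label{perm}
Let $G$ be a finite group, $U$ a $G$-set and $R$ a ring. If the orders of all stabilizers are invertible in $R$, then $RU$ is a projective $RG$-module. If $\id_{RG}RU<\infty$, then these orders are invertible in $R$.
\end{lem}

\begin{proof}
If $|H|$ is invertible, then $R(G/H)\cong RGe$ for the idempotent $e=|H|^{-1}\sum_{h\in H}h$. This proves the first statement. For the second, let $H$ be a subgroup of prime order $p$ fixing a point of $U$. Restriction to $RH$ preserves injectives, and the trivial module $R$ is a summand of the restriction of $RU$. So $\id_{RH}R<\infty$. But $\Ext^{2n}_{RH}(R,R)\cong R/pR$ for all $n\geq1$. Hence $p$ is invertible in $R$.
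\end{proof}

A non-isomorphism $\alpha$ is \emph{unfactorizable} if $\Delta(\alpha)$ is empty. Call a class in $\Delta_n(\alpha)$, $n\geq -1$, \emph{complete} if all its factors are unfactorizable. If $\C$ is finite, every class is a face of a complete one. In this language, a finite $\C$ is \emph{free} if each non-isomorphism has exactly one complete class; this is the unique factorization property of \cite[Definition 2.7, Proposition 2.8]{Li}.

\begin{prop}\label{free}
A finite EI category is free if and only if each $\Delta(\alpha)$ is empty or connected.
\end{prop}

\begin{proof}
If $\C$ is free, a nonempty $\Delta(\alpha)$ consists of the faces of a single simplex, so it is connected.

For the converse, we show that $\alpha\colon x\to y$ has a unique complete class, by induction on the size of $[y,x]$. We may assume that $\Delta(\alpha)\neq\emptyset$. A complete class having the vertex $(\gamma,\beta)$ is represented by the concatenation of complete factorizations of $\gamma$ and $\beta$. By induction, each vertex therefore belongs to exactly one complete class. Every edge is a face of a complete class, so its two vertices belong to the same one. Since $\Delta(\alpha)$ is connected, there is only one complete class.
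\end{proof}

\section{The main results}

\begin{proof}[Proof of Theorem \ref{D}]
Each $kG_x$ is quasi-Frobenius. By Lemma \ref{perm} and its right-hand version, the bimodules $k\Hom_\C(x,y)$ are all projective on each side if and only if $\C$ is projective over $k$. By Lemma \ref{chains}, $H_{d+1}(B)=\bigoplus_\alpha\rH_{d-1}(\Delta(\alpha);k)$. Now apply Theorem \ref{tri}.
\end{proof}

For Theorem \ref{Cthm} we need the following interpretation of $\iota_p(R)$.

\begin{lem}\label{moore}
Let $R$ be a ring with $\id{}_RR<\infty$, and let $p$ be a prime not invertible in $R$. Then $0\leq\iota_p(R)\leq\iota_0(R)$. Let $a\geq 1$, and let $K$ be the complex $\Z\xrightarrow{p^a}\Z$ in degrees $1$ and $0$. Then $\iota_p(R)+1$ is the largest $n$ such that
\[H^n\Hom_R(K\otimes_\Z F,R)\neq0\]
for a projective resolution $F$ of some $R$-module.
\end{lem}

\begin{proof}
Put $c=\iota_p(R)$, where $\sup\emptyset=-\infty$, and put $E^n=\Ext^n_R(-,R)$. Clearly $c\leq\iota_0(R)$. For a module $V$, multiplication by $p$ on $E^n(V)$ factors as
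\[E^n(V)\to E^n(pV)\to E^n(V).\]
The cokernel of $pV\to V$ and the kernel of $V\to pV$ are killed by $p$. So the first map is bijective for $n>c$, while the second is surjective for $n>c$ and injective for $n>c+1$. If $c=-\infty$, then $p$ is bijective on $E^0(R)=R$, contrary to assumption. Thus $c\geq 0$.

For a projective resolution $F$ of $V$ there is an exact sequence
\[
E^{n-1}(V)\xrightarrow{p^a}E^{n-1}(V)\to H^n\Hom_R(K\otimes F,R)\to E^n(V)\xrightarrow{p^a}E^n(V).
\]
The middle term vanishes for $n>c+1$. It is nonzero for $n=c+1$ if we choose $V$ with $pV=0$ and $E^c(V)\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Cthm}]
Write $A=R\C$. We have $A^{\op}=R^{\op}\C^{\op}$ and $\delta_p(\C^{\op})=\delta_p(\C)$, so it is enough to treat left modules. The ring $A$ is a finitely generated free $R$-module on each side. Restriction to $R$ therefore preserves injectives, and $\id{}_RR\leq\id{}_AA$. So we may assume that $\iota_0(R)<\infty$.

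\smallskip
\emph{Step 1: if $\id{}_AA<\infty$, then $\C$ is projective over $R$.} Call an $A$-module $X$ \emph{admissible} if $\id X<\infty$ and each $X_t$ is a permutation module $RU_t$ on a finite $G_t$-set. We show by induction on $t$ that $\id S_t(R_t)<\infty$ and that, for admissible $X$, the stabilizers of $U_t$ have invertible order.

For $s<t$, the module $X_s$ is finitely generated projective by induction and Lemma \ref{perm}. Hence $\id S_s(X_s)<\infty$. These modules are the factors of a finite filtration of $X_{<t}$, so $X/X_{<t}$ has finite injective dimension. Lemma \ref{corner}(1) gives $\id_{RG_t}X_t<\infty$, and Lemma \ref{perm} applies. The module $X=Ae_t$ is admissible, and for it $X/X_{<t}=S_t(R_t)$. This completes the induction.

The admissible module $A$ now shows that the left stabilizers have invertible order. The module $\Hom_R(A,R)$ is admissible as well. Indeed, $\Hom_R(A,-)$ is exact and preserves injectives, and the $t$-component $\Hom_R(Ae_t,R)$ is the permutation module on the morphisms with source $t$. So the right stabilizers have invertible order too.

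If $\C$ is not projective over $R$, then $\delta_p(\C)=\infty$ for some prime $p$ not invertible in $R$, and both sides of the formula are infinite. From now on we assume that $\C$ is projective over $R$. Then $B$ is a bounded complex whose terms are finitely generated projective $D$-modules on each side.

\smallskip
\emph{Step 2: $\id{}_AA=\id{}_AD$.} The module $A$ has a finite filtration whose factors are finitely generated projective $D$-modules. This gives $\id{}_AA\leq\id{}_AD$. For $X=D$, the sequence \eqref{res} is a finite resolution of $D$ by finitely generated projective $A$-modules. This gives the reverse inequality.

\smallskip
\emph{Step 3: reduction to a complex of abelian groups.} Since $D$ is a finite product of group rings of finite groups, there is a natural isomorphism
\begin{equation}\label{frob}
D\otimes_RV\cong\Hom_R(D,V)
\end{equation}
of $D$-modules for every $R$-module $V$. In particular, $\Hom_D(-,D)\cong\Hom_R(-,R)$.

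Let $W$ be a $D$-module with a projective resolution $Q$ over $D$. For $X=D$, the sequence \eqref{res} consists of $A$-$D$-bimodules and splits over $D$ on the right. Tensoring it with $Q$ and totalizing, we obtain a projective resolution of $W$ over $A$. As $J$ annihilates $D$, it follows that
\begin{equation}\label{key}
\Ext^n_A(W,D)\cong H^n\Hom_D(B\otimes_DQ,D)\cong H^n\Hom_R(B\otimes_DQ,R).
\end{equation}
Each $B_m\otimes_DQ$ is a projective resolution of $B_m\otimes_DW$ over $R$. If $B_m=0$ for $m>\ell$, the groups \eqref{key} thus vanish for $n>\iota_0(R)+\ell$. Every $A$-module has a finite filtration by $D$-modules, because $J$ is nilpotent. Hence $N=\id{}_AD$ is finite, and $\Ext^N_A(W,D)\neq0$ for some $D$-module $W$.

By \eqref{frob}, $W$ embeds in $D\otimes_RW$. Since $\Ext^{N+1}_A(-,D)=0$, we get $\Ext^N_A(D\otimes_RW,D)\neq0$. So $N$ is detected by the modules $D\otimes_RV$. For these we take $Q=D\otimes_RF$, where $F$ is a projective resolution of $V$ over $R$. Let $B^\Z$ be the bar complex of $\Z\C$. Then $B\otimes_DQ\cong B^\Z\otimes_\Z F$ by Lemma \ref{chains}, and therefore
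\begin{equation}\label{N}
N=\max\{n\mid H^n\Hom_R(B^\Z\otimes_\Z F,R)\neq0\text{ for some such }F\}.
\end{equation}

\emph{Step 4: evaluation of \eqref{N}.} The complex $B^\Z$ is a bounded complex of finitely generated free abelian groups. Up to homotopy it is a finite direct sum of complexes of two kinds, corresponding to the cyclic summands of $H_j(B^\Z)$.

The first kind is $\Z$ in degree $j$. It contributes $j+\iota_0(R)$ to the maximum \eqref{N}. The largest such $j$ is $\delta_0(\C)$, by Lemma \ref{chains} and because $H_0(B^\Z)\neq0$.

The second kind is $\Z\xrightarrow{p^a}\Z$ in degrees $j+1$ and $j$. It contributes nothing if $p$ is invertible in $R$. Otherwise it contributes $j+1+\iota_p(R)$, by Lemma \ref{moore}.

Let $p$ be a prime not invertible in $R$, and let $j_p$ be the largest degree in which $H_*(B^\Z)$ has $p$-torsion, with $j_p=-\infty$ if there is none. The category $\C$ is projective over $\F_p$, so the universal coefficient theorem gives $\delta_p(\C)=\max\{\delta_0(\C),j_p+1\}$. Since $\iota_p(R)\leq\iota_0(R)$, we conclude that
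\[
N=\max\Bigl\{\iota_0(R)+\delta_0(\C),\ \sup_{p>0}\bigl(\iota_p(R)+j_p+1\bigr)\Bigr\}=\sup_{p\geq 0}\bigl(\iota_p(R)+\delta_p(\C)\bigr),
\]
where the primes invertible in $R$ are omitted.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The criterion is the finite case of Theorem \ref{D}. The formula follows from Theorem \ref{Cthm}, because $\iota_0(k)=\iota_p(k)=0$ and $\delta_0(\C)\leq\delta_p(\C)$.
\end{proof}

\begin{cor}\label{rings}
Let $\C$ be a finite EI category and $R$ a nonzero ring.
\begin{enumerate}
\item $R\C$ is Gorenstein if and only if $R$ is Gorenstein and $\C$ is projective over $R$.
\item If $R$ is a commutative Gorenstein ring, then
\[\id R\C=\sup_{\mathfrak m}\bigl(\operatorname{ht}\mathfrak m+\id\,(R/\mathfrak m)\C\bigr),\]
where $\mathfrak m$ runs over the maximal ideals of $R$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) The ring $R\C$ is two-sided noetherian if and only if $R$ is. The finite values of $\delta_p(\C)$ are bounded by the number of objects. So the statement follows from Theorem \ref{Cthm}.

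(2) By \cite{Ba}, the $n$-th term of the minimal injective resolution of $R$ is the direct sum of the hulls $E(R/\mathfrak q)$ with $\operatorname{ht}\mathfrak q=n$, and $\Ext_R^{\operatorname{ht}\mathfrak m}(R/\mathfrak m,R)\neq0$. A module killed by $p$ has no nonzero map to $E(R/\mathfrak q)$ unless $p\in\mathfrak q$. Hence $\iota_p(R)=\sup\{\operatorname{ht}\mathfrak m\mid p\in\mathfrak m\}$. Now combine Theorems \ref{B} and \ref{Cthm}, using $\delta_0(\C)\leq\delta_p(\C)$ for the term $p=0$.
\end{proof}

For a finite EI category we always have $\delta_p(\C)\geq\delta_0(\C)$, with equality for almost all $p$. The next result shows that in small dimensions the field matters only through projectivity, while from dimension $5$ on there is no further constraint. For posets, statement (1) is known; see \cite{Mi,IZ}.

\begin{prop}\label{char}
\leavevmode
\begin{enumerate}
\item If $\C$ is a finite EI category with $\delta_0(\C)\leq2$, then $\delta_p(\C)\in\{\delta_0(\C),\infty\}$ for every prime $p$.
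\item Let $d_0\geq5$ be an integer. For each prime $p$ let $d_p\geq d_0$ be an integer or $\infty$, with $d_p=d_0$ for almost all $p$. Then some finite EI category has $\delta_p(\C)=d_p$ for all $p\geq0$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Suppose that $\C$ is projective over $\F_p$, and let $B$ be the bar complex of $\F_p\C$. By Lemma \ref{chains}, the Euler characteristic of $B(y,x)$ and the dimensions of its $H_1$ and $H_2$ are the same as over $\Q$. It suffices to show that $H_n(B(y,x))=0$ for $n\geq3$. We use induction on the size of $[y,x]$.

List the objects strictly between $y$ and $x$ as $z_1,\dots,z_r$, so that $z_a>z_b$ implies $a<b$. Let $F_a\subseteq B(y,x)$ be the sum of $B_1(y,x)$ and of the summands in \eqref{bar} with $t_1\in\{z_1,\dots,z_a\}$. This is a subcomplex, and $F_a/F_{a-1}$ is $M_{yz_a}\otimes_{R_{z_a}}B(z_a,x)$ shifted up by one degree. Since $M_{yz_a}$ is right projective, induction shows that these quotients have no homology in degrees $n\geq4$. So neither has $B(y,x)$. Comparing Euler characteristics with those over $\Q$ gives $H_3(B(y,x))=0$.

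(2) Each $\delta_p$ takes the maximum on a finite disjoint union of categories. Let $\oplus$ denote the ordinal sum of posets, which corresponds to the join of order complexes. Let $\Theta_s$ be the ordinal sum of $s$ antichains of size two; its order complex is $S^{s-1}$. The poset $\{\hat0\}\oplus\Theta_{d_0-1}\oplus\{\hat1\}$ has $\delta_q=d_0$ for all $q$. It remains to find, for a prime $p$ and $5< m\leq\infty$, a category with $\delta_p=m$ and $\delta_q\leq5$ for all $q\neq p$.

For $m=\infty$, take two objects $x,y$ and a single morphism $x\to y$, with $G_x$ trivial and $G_y$ of order $p$. For finite $m$, write $m=3n+1+s$ with $0\leq s\leq2$. Let $\Sigma$ be the poset of nonempty faces of a triangulation of a disc attached to a circle by a map of degree $p$. Take
\[\{\hat0\}\oplus\Sigma\oplus\dots\oplus\Sigma\oplus\Theta_s\oplus\{\hat1\},\]
with $n$ copies of $\Sigma$. The interval $(\hat0,\hat1)$ has dimension $m-2$, and its top homology over $\F_p$ is nonzero by the K\"unneth formula for joins. So $\delta_p=m$. Let $q\neq p$. Then $\Sigma$ is $\F_q$-acyclic, and so is every open interval containing a whole copy of $\Sigma$. Any other open interval is an ordinal sum of at most two posets of dimension at most $1$, so it has dimension at most $3$. Hence $\delta_q\leq5$.
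\end{proof}

We do not know which sequences $(\delta_p)$ occur when $\delta_0$ is $3$ or $4$.

\begin{exa}
Let $G$ be a finite group, $q$ a prime, and $k$ a field of characteristic different from $q$. Let $\mathscr O$ be the category of the $G$-sets $G/H$ with $H$ a $q$-subgroup. We show that $\id k\mathscr O$ is the largest number of generators needed by a $q$-subgroup of $G$. Note that $k\mathscr O$ has infinite global dimension when the characteristic of $k$ divides $|G|=|\Aut(G/1)|$.

Up to isomorphisms, a non-isomorphism is a projection $\alpha\colon G/H\to G/K$ with $H<K$. Its left stabilizer is trivial and its right stabilizer is the $q$-group $N_K(H)/H$. So $\mathscr O$ is projective over $k$. The complex $\Delta(\alpha)$ is the order complex of the subgroups $L$ with $H<L<K$. Its homotopy type is well known \cite{KT}. If $H$ does not contain the Frattini subgroup $\Phi(K)$, then $L\leq L\Phi(K)\geq H\Phi(K)$ contracts it. Otherwise $K/H\cong\F_q^r$, and by the Solomon--Tits theorem its reduced homology is nonzero exactly in degree $r-2$. The assertion now follows from Theorem \ref{B} and the Burnside basis theorem.
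\end{exa}

\begin{exa}\label{sharp}
None of the hypotheses of Theorem \ref{D} can be dropped, even for $d=1$. In (1) and (2) the category is a poset, hence projective, and it contains only one of the three excluded types of chains.

(1) Let $\C$ have objects $0\to1\to2\to\cdots$ and $a,b,c$, with further arrows $n\to a\to c$ and $n\to b\to c$ for all $n$, where all diagrams commute. Each $\Delta(\alpha)$ is empty or contractible. Write $Q_x=k\Hom_\C(x,-)$. Let $X$ be the functor that is constant with value $k$ on $\N$ and zero on $a,b,c$. It has the resolution
\[0\to Q_c\to Q_a\oplus Q_b\to Q_0\to X\to0 .\]
The first map does not split, so $\pd X=2$. By \eqref{W}, $k\C\Mod$ is not $1$-Gorenstein. Dualizing the resolution gives a module of injective dimension $2$ over $\C^{\op}$, so the theorem fails there too.

(2) Let $\C$ have object set $\Z$, with one morphism $m\to n$ whenever $n-m\in\{0,2,3,4,\dots\}$. Its modules are the graded modules over $\Lambda=k[t^2,t^3]$. Put $L=k[t,t^{-1}]$. The quotient $L/\Lambda$ is a shift of the graded dual of $\Lambda$. So the graded injective modules are the direct sums of shifts of $L$ and of $L/\Lambda$. Also $\pd L\leq1$, since $L=\Lambda[t^{-2}]$. The sequence $0\to\Lambda\to L\to L/\Lambda\to0$ now shows that $k\C\Mod$ is $1$-Gorenstein. However, the factorization complex of $0\to5$ consists of two isolated points.

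(3) The group $\Z^2$, viewed as a category with one object, is projective and has no non-isomorphisms. Its group algebra has global dimension $2$, so it is not $1$-Gorenstein.
\end{exa}

\begin{thebibliography}{99}

\bibitem{Ba} H. Bass, \emph{On the ubiquity of Gorenstein rings}, Math. Z. 82 (1963), 8--28.

\bibitem{Ch} X.-W. Chen, \emph{Singularity categories, Schur functors and triangular matrix rings}, Algebr. Represent. Theory 12 (2009), 181--191.

\bibitem{Ci} C. Cibils, \emph{Cohomology of incidence algebras and simplicial complexes}, J. Pure Appl. Algebra 56 (1989), 221--232.

\bibitem{DSS} I. Dell'Ambrogio, G. Stevenson and J. \v S\v tov\'\i\v cek, \emph{Gorenstein homological algebra and universal coefficient theorems}, arXiv:1510.00426.

\bibitem{Di} K. Dietrich, \emph{An upper bound for the finitistic dimension of an EI category algebra}, arXiv:0907.2141.

\bibitem{FL} D. Favero and P. Layeghi, \emph{Topological Koszulity for category algebras}, arXiv:2412.18206.

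\bibitem{GT} R. G\"obel and J. Trlifaj, \emph{Approximations and Endomorphism Algebras of Modules}, 2nd ed., de Gruyter, Berlin, 2012.

\bibitem{IZ} K. Igusa and D. Zacharia, \emph{On the cohomology of incidence algebras of partially ordered sets}, Comm. Algebra 18 (1990), 873--887.

\bibitem{Iw} Y. Iwanaga, \emph{On rings with finite self-injective dimension II}, Tsukuba J. Math. 4 (1980), 107--113.

\bibitem{KT} C. Kratzer and J. Th\'evenaz, \emph{Type d'homotopie des treillis et treillis des sous-groupes d'un groupe fini}, Comment. Math. Helv. 60 (1985), 85--106.

\bibitem{LL} M. Lackmann and L. Li, \emph{Sufficient and necessary conditions for hereditarity of infinite category algebras}, arXiv:2004.08251.

\bibitem{Li} L. Li, \emph{A characterization of finite EI categories with hereditary category algebras}, J. Algebra 345 (2011), 213--241.

\bibitem{Li2} L. Li, \emph{A generalized Koszul theory and its application in representation theory}, arXiv:1207.1775.

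\bibitem{Mi} B. Mitchell, \emph{On the dimension of objects and categories II. Finite ordered sets}, J. Algebra 9 (1968), 341--368.

\bibitem{Sh} L. Shaul, \emph{Gorenstein symmetry can fail for noetherian rings}, arXiv:2611.32871.

\bibitem{Sp} W. T. Spears, \emph{Global dimension in categories of diagrams}, J. Algebra 22 (1972), 219--222.

\bibitem{W} R. Wang, \emph{Gorenstein triangular matrix rings and category algebras}, J. Pure Appl. Algebra 220 (2016), 666--682; arXiv:1412.8278.

\end{thebibliography}

\end{document}
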